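\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Rdet}{\mathcal{R}_{\mathrm{det}}}
\newcommand{\Rrand}{\mathcal{R}_{\mathrm{rand}}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Randomization and Minimax Regret in Matrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players with $m\ge n$ actions play an unknown zero-sum game for $T$ rounds and observe exact expected payoffs. \citet{T26} proved that deterministic learning dynamics have minimax regret $\Theta(\sqrt{\log m\log n})$ when $\log m\le n^{1-\Omega(1)}$ and $T\ge\log_2m$, and asked whether the lower bound survives internal randomization. We show that it does if and only if $\log m=O(\log n)$. First, every randomized dynamic has regret $\Omega(\min\{T,\log n\})$ on one fixed distribution over games. Second, a randomized dynamic attains regret $O((\log m)^{1/4}(\log n)^{3/4})$ for every $T$, up to a factor polylogarithmic in $\log m/\log n$. We also determine the deterministic minimax regret for all $m$, $n$, and $T$. It is $\Theta(\min\{T,\sqrt{k\log(en/k)}\})$, where $k=\min\{T,n,\lceil\log m\rceil\}$. Our lower bound further shows that the randomized matrix-vector query complexity of $n\times n$ games at a small constant accuracy is $\Theta(\log n)$.
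\end{abstract}

\section{Introduction}
In a repeated matrix game, two players choose mixed strategies in each round, and each then sees the payoff that every one of its actions would have earned. The sum of their regrets, divided by the number of rounds, is the duality gap of their average strategies. The smallest achievable regret therefore governs how fast learning can approach a Nash equilibrium.

Let the players have $m\ge n$ actions. Optimistic Hedge keeps both regrets at $O(\log m)$ for any horizon $T$ \citep{RS13}, and a suitable choice of learning rates gives $O(\sqrt{\log m\log n})$ \citep{T25}. \citet{T26} recently proved a matching lower bound for deterministic dynamics, assuming $\log m\le n^{1-\Omega(1)}$ and $T\ge\log_2m$. That paper also proves the deterministic lower bound $\Omega(\min\{T,\log n\})$ for all parameters.

Both proofs build the payoff matrix from the strategies that the players will choose, so they do not apply when these strategies are random. The following problem was left open.
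\begin{center}
\emph{Can randomization reduce the minimax regret in matrix games?}
\end{center}

\paragraph{Contributions of this paper.}
The answer depends on the ratio $\kappa=\log m/\log n$. We first prove the lower bound $\Omega(\min\{T,\log n\})$ for all randomized dynamics (Theorem~\ref{thm:lower}). This is optimal when $\kappa$ is bounded, and in particular when $m=n$. We then give a randomized dynamic with regret $O((\log m)^{1/4}(\log n)^{3/4}\log^3(2\kappa))$ (Theorem~\ref{thm:upper}). Thus the bound $\Omega(\sqrt{\log m\log n})$ is false for randomized dynamics whenever $\kappa\to\infty$. Finally, we characterize the deterministic minimax regret with no restriction on $m$, $n$, or $T$ (Theorem~\ref{thm:det}).

The main technical contribution is the hard distribution. Its actions are the leaves of a binary tree, and the player whose leaf follows a hidden path for longer wins. Without noise, one query would reveal the path. We add independent noise to pairs of nodes, with an amplitude that decays geometrically in their distance. The decay is fast enough to keep the payoffs bounded. It is also slow enough that a query can separate signal from noise at only a small fraction of the nodes of any deep subtree (Lemma~\ref{lem:exposure}). The players consequently learn $O(1)$ levels of the path per round on average.

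\paragraph{Related work.}
The closest work is \citet{T26}, whose model we use. The number of matrix-vector products needed for an $\varepsilon$-approximate equilibrium is $\widetilde O(\varepsilon^{-2/3})$ \citep{KOS26a}. This exponent is optimal for deterministic algorithms \citep{KS26} and for randomized algorithms \citep{WF26}. These two lower bounds do not grow with $m$ and $n$ at fixed $\varepsilon$, and they imply no regret lower bound beyond a constant. \citet{H23} observed that one query identifies a matrix whose entries lie in a known countable set, which is why our noise is continuous.

Several of our tools come from elsewhere. Rank-one terms orthogonal to past queries are used by \citet{KS26} and \citet{T26} to construct the game. Here they appear only in the analysis. The comparison of a density with two opposite shifts follows an idea of \citet{P81} in statistical mechanics. Our randomized dynamic combines inexact proximal steps \citep{SS99}, smoothing and acceleration \citep{N05}, and the iterative Hessian sketch \citep{PW16}. Reuse of randomness across subproblems was developed by \citet{J25}, and \citet{KOS26b} apply it to subspace embeddings for binary classification. We justify reuse by randomly shifted rounding, as in \citet{SZ99}, in a form whose cost is independent of $m$ and $n$. Our deterministic dynamic freezes constraints when they reach a threshold, as the discrepancy algorithm of \citet{LM15} does.

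\section{Problem Setting and Preliminaries}
This section fixes the model and records the tools shared by the upper bounds. We write $[n]=\{1,\dots,n\}$, $\Delta_n$ for the probability simplex, $e_i$ for a standard basis vector, and $\one$ for the all-one vector. Logarithms are natural unless a base is shown, and all unspecified constants are universal.

\paragraph{Setup.}
The payoff matrix is $A\in[-1,1]^{m\times n}$. By exchanging the players, we may assume $m\ge n\ge2$. In round $t$, the players choose $(x_t,y_t)\in\Delta_m\times\Delta_n$ and receive the feedback $(Ay_t,A^\top x_t)$. Their regrets after $H$ rounds are
\[
\Reg^x_H=\max_{x\in\Delta_m}\sum_{t=1}^H\langle x-x_t,Ay_t\rangle,\qquad
\Reg^y_H=\max_{y\in\Delta_n}\sum_{t=1}^H\langle y_t-y,A^\top x_t\rangle.
\]
The duality gap of $(x,y)$ is $\max_i(Ay)(i)-\min_j(A^\top x)(j)$. The social regret $\Reg_H^x+\Reg_H^y$ is $H$ times the gap of the average strategies, so it is nonnegative.

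\paragraph{Learning dynamics.}
In a \emph{randomized} dynamic, $(x_t,y_t)$ is a Borel function of $m,n,T$, the earlier strategies and feedback of both players, and a shared random seed independent of $A$. The dynamic is \emph{deterministic} if it does not use the seed. Define
\[
\Rrand(m,n,T)=\inf\ \sup_{A\in[-1,1]^{m\times n}}\E\max\{\Reg_T^x,\Reg_T^y\},
\]
where the infimum is over randomized dynamics. Restricting it to deterministic dynamics defines $\Rdet(m,n,T)$.

\paragraph{Entropy.}
For a distribution $p$ with full support and a vector $a$, let $p[a]$ be the distribution proportional to $p(i)e^{a(i)}$. Pinsker's inequality and Hoeffding's lemma give
\begin{equation}\label{eq:tilt}
\tfrac12\|p[a]-p[a']\|_1^2\le\KL(p[a]\,\|\,p[a'])\le\tfrac12\|a-a'\|_\infty^2.
\end{equation}
For all distributions $q,q'$, we also have $\|\sqrt q-\sqrt p\|_2^2\le\KL(q\|p)$ and
\begin{align}
\langle q-q',a\rangle&=\KL(q\|p)-\KL(q\|p[a])+\KL(q'\|p[a])-\KL(q'\|p),\label{eq:three}\\
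\langle q,a\rangle&\le\KL(q\|p)+\log\textstyle\sum_ip(i)e^{a(i)}.\label{eq:dv}
\end{align}

\paragraph{Free queries.}
A \emph{query} maps arbitrary real vectors $(x,y)$ to $(Ay,A^\top x)$. A \emph{scheme} is a dynamic that may make one extra query in each step without incurring regret for it.

\begin{lemma}\label{lem:free}
A scheme with $\lfloor T/3\rfloor$ steps can be simulated by a dynamic with $T$ rounds, without additional randomness. Each regret of the dynamic is at most three times that of the scheme, plus $10$.
\end{lemma}
\begin{proof}
Every real vector is a linear combination of two strategies. The free query is therefore determined by the feedback at two pairs of strategies $z^+$ and $z^-$. If the scheme plays the pair $z$, play the three pairs $z$ and $(1-1/T)z+z^\pm/T$. By linearity, their feedback determines the answer to the query. The perturbation changes each regret by at most $6/T$ per round, and the leftover rounds cost at most $4$.
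\end{proof}

\section{Main Results}
Our first result is a lower bound for randomized dynamics. The hard distribution depends on neither the dynamic nor the horizon.

\begin{theorem}\label{thm:lower}
There are constants $c>0$ and $n_0$ with the following property. For all $m\ge n\ge2$, there is a distribution over games $A\in[-1,1]^{m\times n}$ with a pure Nash equilibrium on which every randomized dynamic satisfies
\[
\E[\Reg^x_H+\Reg^y_H]\ge c\min\{H,\log n\}\qquad\text{for every }H\in[T].
\]
If $n\ge n_0$, then with probability at least $1-n^{-c}$ the inequality holds without the expectation for all $H\in[T]$ simultaneously.
\end{theorem}

Sections~\ref{sec:construction} and~\ref{sec:lower} contain the proof. Together with optimistic Hedge, the theorem gives $\Rrand=\Theta(\min\{T,\log n\})$ whenever $m\le n^{O(1)}$. For larger $m$, randomization improves on the rate $\sqrt{\log m\log n}$.

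\begin{theorem}\label{thm:upper}
For all $m\ge n\ge2$ and $T\ge1$, with $\kappa=\log m/\log n$,
\[
\Rrand(m,n,T)=O\bigl((\log m)^{1/4}(\log n)^{3/4}\log^3(2\kappa)\bigr).
\]
\end{theorem}

We prove this in Section~\ref{sec:upper}. Dividing both bounds by $\sqrt{\log m\log n}$ answers the question of \citet{T26}.

\begin{corollary}\label{cor:iff}
There are constants $c,C>0$ such that, for all $m\ge n\ge2$ and $T\ge\log n$,
\[
c\,\kappa^{-1/2}\le\frac{\Rrand(m,n,T)}{\sqrt{\log m\log n}}\le C\,\kappa^{-1/4}\log^3(2\kappa).
\]
Hence $\Rrand=\Omega(\sqrt{\log m\log n})$ on a family of such parameters if and only if $\kappa$ is bounded on that family.
\end{corollary}

The last theorem, proved in Section~\ref{sec:det}, covers deterministic dynamics in the whole parameter range.

\begin{theorem}\label{thm:det}
For all $m\ge n\ge2$ and $T\ge1$, with $k=\min\{T,n,\lceil\log m\rceil\}$,
\[
\Rdet(m,n,T)=\Theta\Bigl(\min\Bigl\{T,\sqrt{k\log(en/k)}\Bigr\}\Bigr).
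\]
\end{theorem}

The lower bound here follows from \citet[Theorem~2]{T26}, and our contribution is the upper bound. For example, if $m=2^n$ and $T\ge n$, then $\Rdet=\Theta(\sqrt n)$. This is smaller than the guarantee $O(\sqrt{n\log n})$ of optimistic Hedge, while $\Rrand=\widetilde O(n^{1/4})$ is smaller still.

\section{Construction of the Payoff Matrix}\label{sec:construction}
This section defines the distribution of Theorem~\ref{thm:lower}. Let $k=\lfloor\log_2n\rfloor$, and give both players the action set $\{0,1\}^k$. Duplicating rows and columns then produces an $m\times n$ game. Any dynamic for the larger game can be simulated on the smaller one with the same regrets, by adding up the probabilities of the copies of each action.

\paragraph{The tree.}
For strings $i,j$ of equal length, let $\rho(i,j)$ be their length minus the length of their longest common prefix. This is an ultrametric. A \emph{ball of height $h$} is a set of $2^h$ strings that agree except in their last $h$ bits.

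For $s\in[k]$, $b\in\{0,1\}$, and $w\in\{0,1\}^{s-1}$, let $(\Phi_{s,b}x)(w)$ be the sum of $x(u)$ over the actions $u$ that begin with $wb$. Set
\[
\Psi_{s,b}=\Phi_{s,1-b}\quad(s<k),\qquad\Psi_{k,b}=\Phi_{k,1-b}+\tfrac12\Phi_{k,b}.
\]
An \emph{array} $M$ consists of square blocks $M_{s,b}$ whose rows and columns are indexed by $\{0,1\}^{s-1}$. It defines the matrix
\[
A(M)=\frac12\sum_{s=1}^k\sum_{b\in\{0,1\}}\Phi_{s,b}^\top M_{s,b}\Psi_{s,b}.
\]

\paragraph{Construction.}
Draw $\theta\in\{0,1\}^k$ uniformly. Let $w_s$ be its prefix of length $s-1$, and let $b_s$ be its $s$-th bit. Let $E_s$ be the array with $e_{w_s}e_{w_s}^\top$ in block $(s,b_s)$ and zeros elsewhere. Independently of $\theta$, draw a noise array
\[
\Xi_{s,b}(i,j)=\sigma\,2^{-\rho(i,j)/16}Z_{s,b}(i,j),\qquad\sigma=\frac1{200},
\]
where the $Z_{s,b}(i,j)$ are independent with density $\varphi(z)\propto(1-z^2)^{31}$ on $(-1,1)$. The game is $A=A(M)$ for $M=\Xi+\sum_sE_s$.

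\begin{lemma}\label{lem:matrix}
The entries of $A$ lie in $[-1,1]$, and all strategies $x,y$ satisfy
\[
\langle e_\theta,Ay\rangle-\langle x,Ae_\theta\rangle\ge\tfrac18(1-x(\theta)).
\]
In particular, $(e_\theta,e_\theta)$ is a Nash equilibrium.
\end{lemma}
\begin{proof}
The contribution of $\sum_sE_s$ to $2A(u,v)$ is $1$ if $u$ shares a strictly longer prefix with $\theta$ than $v$ does. It is $1/2$ if $u=v=\theta$, and $0$ otherwise.

Let $p$ be the length of the longest common prefix of $u$ and $v$. The extra term in $\Psi_{k,b}$ contributes noise of magnitude at most $\sigma/2$. Apart from this, level $s$ contributes noise only if the $s$-th bits of $u$ and $v$ differ. In that case $s>p$, and the magnitude is at most $\sigma2^{-(s-1-p)/16}$. The total noise in $2A(u,v)$ is thus at most $25\sigma=1/8$ in magnitude.

It follows that $2A(\theta,v)\ge7/8$ for $v\ne\theta$, that $2A(\theta,\theta)\in[3/8,5/8]$, and that $2A(u,\theta)\le1/8$ for $u\ne\theta$. These bounds give the claims.
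\end{proof}

It remains to show that $\theta$ is hard to find.

\begin{proposition}\label{prop:hidden}
There is a constant $c_0>0$ such that the following holds for every randomized algorithm that makes $N\le c_0k$ queries $(x_t,y_t)$ to $A$. With probability at least $1-2^{1-k/16}$, every $x_t$ that is a strategy satisfies $x_t(\theta)\le1/2$.
\end{proposition}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
The signal $E_s$ is hidden as long as a small change of the noise can cancel its effect on all answers so far. Section~\ref{sec:exposure} measures the size of this change and shows that one query increases it sharply at only a few nodes. Section~\ref{sec:depth} defines a depth $d_t$ below which all levels are still hidden after $t$ queries. Section~\ref{sec:change} bounds the growth of $d_t$ by comparison with an auxiliary run in which the hidden levels have no effect on the answers.

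\subsection{Nodes exposed by one query}\label{sec:exposure}
Consider vectors indexed by the strings of a fixed length. For a string $w$ and a subspace $U$, define
\[
\|f\|_w^2=\sum_i2^{\rho(i,w)/4}f(i)^2,\qquad\chi(U,w)=\min_{p\perp U}\|p-e_w\|_w.
\]
Orthogonality refers to the standard inner product. The minimizer is unique.

\begin{lemma}\label{lem:exposure}
Fix a subspace $U$, a vector $z$, and $\eta>0$. In a ball of height $\ell$, at most $2^{\ell/2}\eta^{-2}$ strings $w$ satisfy both $\chi(U,w)\le\eta$ and $\chi(U+\R z,w)>5\eta$.
\end{lemma}
\begin{proof}
Suppose that the set $F_0$ of these strings is larger. Among the balls inside the given one, choose a ball $B$, of height $h$, that maximizes $2^{-h/2}|F_0\cap B|$. Put $F=F_0\cap B$. Then $|F|>2^{h/2}\eta^{-2}$, and every ball of height $g$ inside $B$ contains at most $2^{(g-h)/2}|F|$ points of $F$. Hence, for every string $i$ and every $w\in B$,
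\begin{equation}\label{eq:spread}
\frac1{|F|}\sum_{j\in F}2^{-\rho(i,j)/4}\le7\cdot2^{-\rho(i,w)/4}.
\end{equation}
Indeed, if $i\notin B$, then $\rho(i,j)=\rho(i,w)$ for all $j\in F$. If $i\in B$, the left side is at most $\sum_{g=0}^h2^{-g/4}2^{(g-h)/2}\le7\cdot2^{-h/4}$, and $\rho(i,w)\le h$.

For $j\in F$, choose $p_j=e_j+f_j\perp U$ with $\|f_j\|_j\le\eta$. The numbers $a_j=\langle p_j,z\rangle$ are nonzero by the definition of $F_0$. Let $w\in F$ minimize $|a_w|$, and set
\[
p=p_w-\frac1{|F|}\sum_{j\in F}\frac{a_w}{a_j}\,p_j.
\]
Then $p\perp U+\R z$. Coordinatewise, $|p-e_w|\le|f_w|+\one_F/|F|+\bar f$, where $\bar f=|F|^{-1}\sum_{j\in F}|f_j|$. The middle term satisfies $\|\one_F/|F|\|_w^2\le2^{h/4}/|F|\le\eta^2$. By the Cauchy--Schwarz inequality and \eqref{eq:spread},
\[
2^{\rho(i,w)/4}\bar f(i)^2\le\frac7{|F|}\sum_{j\in F}2^{\rho(i,j)/4}f_j(i)^2,
\]
so $\|\bar f\|_w^2\le7\eta^2$. Thus $\|p-e_w\|_w\le(2+\sqrt7)\eta<5\eta$, contradicting $w\in F_0$.
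\end{proof}

\subsection{The depth reached by an algorithm}\label{sec:depth}
We condition on the seed, so the algorithm is deterministic. We also extend it to all real answers by assigning default queries where it is undefined. Let
\[
X_{s,t}=\operatorname{span}\{\Phi_{s,b_s}x_r:r\le t\},\qquad Y_{s,t}=\operatorname{span}\{\Psi_{s,b_s}y_r:r\le t\}.
\]

Noise that lies near the boundary of its support cannot be moved far, so we first control how often this happens. Let $g_s$ be the least integer $g\ge0$ such that
\[
1-|Z_{s,b_s}(i,j)|\ge2^{-(g+\rho(i,w_s)+\rho(j,w_s))/16}\qquad\text{for all }i,j.
\]
We have $\Pr(1-|Z|<u)=O(u^{32})$ and $\sum_i4^{-\rho(i,w_s)}\le3/2$. A union bound therefore gives $\Pr(g_s>g\mid\theta)=O(4^{-g})$. Fix a universal integer $G\ge200$ such that $\E[2^{(g_s-G)_+}\mid\theta]\le2^{1/8}$.

Call $d\in\{0,\dots,k\}$ \emph{safe} if $g_s\le G+s-d$ for all levels $s>d$. The depth $k$ is always safe. Level $s$ makes at most $(g_s-G)_+$ depths unsafe, and the $g_s$ are independent given $\theta$. By Markov's inequality,
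\begin{equation}\label{eq:unsafe}
\Pr(\text{more than $k/4$ depths are unsafe})\le2^{k/8-k/4}=2^{-k/8}.
\end{equation}

Put $\eta_\ell=2^{-(G+\ell)/8}$, and let $d_0$ be the least safe depth. Given $d_{t-1}$, say that a level $s>d_{t-1}$ is \emph{hit} in round $t$ if, for $U=X$ or $U=Y$,
\[
\chi(U_{s,t-1},w_s)\le\eta_{s-d_{t-1}}\quad\text{and}\quad\chi(U_{s,t},w_s)>5\eta_{s-d_{t-1}}.
\]
Let $a_t$ be the maximum of $\min\{k,d_{t-1}+19\}$ and all levels hit in round $t$. Let $d_t$ be the least safe depth that is at least $a_t$. Then
\begin{equation}\label{eq:invariant}
\max\{\chi(X_{s,t},w_s),\chi(Y_{s,t},w_s)\}\le\eta_{s-d_t}\qquad\text{for all levels }s>d_t.
\end{equation}
For $t=0$, the left side is zero. For the induction step, a level $s>d_t$ is not hit, and its existence implies $d_t\ge d_{t-1}+19$. Since $2^{19/8}>5$, we have $5\eta_{s-d_{t-1}}\le\eta_{s-d_t}$.

\subsection{Change of measure}\label{sec:change}
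We need the following fact about adaptive shifts.

\begin{lemma}\label{lem:shear}
Suppose that a Borel procedure computes $h(\xi)\in\R^D$ from a fixed number of adaptively chosen linear measurements of $\xi\in\R^D$. Suppose also that every measurement it makes vanishes on $h(\xi)$. Then $\xi\mapsto\xi+h(\xi)$ preserves Lebesgue measure.
\end{lemma}
\begin{proof}
Use induction on the number of scalar measurements. With none, the map is a translation. Otherwise, the first measurement is a fixed functional, which we may discard if it is zero. The map sends each level hyperplane of this functional to itself. It preserves Lebesgue measure on that hyperplane by the induction hypothesis, and Fubini's theorem finishes the proof.
\end{proof}

\begin{lemma}\label{lem:schedule}
Fix integers $0\le d_0\le a_1\le d_1\le\dots\le a_N\le d_N=k$ with $\sum_t(a_t-d_{t-1})\ge3k/4$. The event $\mathcal E$ that the process of Section~\ref{sec:depth} takes these values has probability at most $2^{(32+G/8)N-3k/32}$.
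\end{lemma}
\begin{proof}
Throughout this proof, $a_t$ and $d_t$ denote the fixed integers. For $d_{t-1}<s\le d_t$, let $p_s$ and $q_s$ attain $\chi(X_{s,t-1},w_s)$ and $\chi(Y_{s,t-1},w_s)$. Let $H_s$ be the array with $p_sq_s^\top$ in block $(s,b_s)$ and zeros elsewhere. It contributes zero to the answers to the first $t-1$ queries. For fixed $\theta$ and an arbitrary real array $\Xi$, define
\[
\delta=\sum_{s>d_0}(H_s-E_s),\qquad T_\pm(\Xi)=\Xi\pm\delta.
\]

\emph{Step 1: both maps preserve Lebesgue measure.}
Let $h_t(\Xi)=\sum_{d_{t-1}<s\le d_t}H_s$. By Lemma~\ref{lem:shear}, the map $\Xi\mapsto\Xi\pm h_t(\Xi)$ preserves Lebesgue measure. It leaves the first $t-1$ answers unchanged, and hence also $h_1,\dots,h_t$. Applying these maps in the order $t=N,\dots,1$ and then translating by $\mp\sum_{s>d_0}E_s$ gives $T_\pm$.

\emph{Step 2: on $\mathcal E$, the density $\pi$ of $\Xi$ satisfies}
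\begin{equation}\label{eq:density}
\pi(\Xi)\le2^{31N}\sqrt{\pi(T_+\Xi)\,\pi(T_-\Xi)}.
\end{equation}
Consider a level $s=d_{t-1}+\ell\le d_t$ with $\ell\ge1$, and write $\rho_i=\rho(i,w_s)$. By \eqref{eq:invariant}, both $p_s$ and $q_s$ are within $\eta_\ell$ of $e_{w_s}$ in the norm $\|\cdot\|_{w_s}$. In block $(s,b_s)$, we therefore have
\[
\sum_{i,j}2^{(\rho_i+\rho_j)/4}\delta(i,j)^2\le(2\eta_\ell+\eta_\ell^2)^2\le9\eta_\ell^2.
\]
The depth $d_{t-1}$ is safe, and $\rho(i,j)\le\rho_i+\rho_j$. So the distance from $\Xi_{s,b_s}(i,j)$ to the boundary of its support is at least $\sigma2^{-(G+\ell)/16-(\rho_i+\rho_j)/8}$. Let $r_{s,i,j}$ be $|\delta(i,j)|$ divided by this distance. Then
\[
\sum_{d_{t-1}<s\le d_t}\ \sum_{i,j}r_{s,i,j}^2\le9\sigma^{-2}\sum_{\ell\ge1}2^{-(G+\ell)/8}\le\frac12.
\]
For $r=|u|/(1-|z|)<1$, we have
\[
\frac{\varphi(z+u)\varphi(z-u)}{\varphi(z)^2}=\Bigl(1-\frac{u^2}{(1-z)^2}\Bigr)^{31}\Bigl(1-\frac{u^2}{(1+z)^2}\Bigr)^{31}\ge(1-r^2)^{62}.
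\]
Since $\prod(1-r^2)\ge1-\sum r^2$, the product of these ratios over the levels in $(d_{t-1},d_t]$ is at least $2^{-62}$. Multiplying over $t$ proves \eqref{eq:density}.

\emph{Step 3: the auxiliary run.}
Given $(\theta,\Xi')$, run the algorithm and answer its $t$-th query using the array
\[
M^{(t)}=\Xi'+\sum_{s\le d_0}E_s+\sum_{d_0<s\le d_t}H_s,
\]
where the $H_s$ are computed from the queries of this run. If $\Xi'=T_-\Xi$, this run has the same queries as the real run on $(\theta,\Xi)$. Indeed, if their first $t$ queries agree, then $M-M^{(t)}=\sum_{s>d_t}H_s$, with the $H_s$ of the real run, and this difference does not affect the $t$-th answer.

Put $\ell_t=a_t-d_{t-1}$. Let $\mathcal E'$ be the event that, in the auxiliary run, level $a_t$ is hit in round $t$ for every $t$ with $\ell_t>19$. We have shown that $(\theta,\Xi)\in\mathcal E$ implies $(\theta,T_-\Xi)\in\mathcal E'$.

Now draw $\Xi'$ from $\pi$ independently of $\theta$. The first $t$ auxiliary queries depend only on $\Xi'$ and the first $d_{t-1}$ bits of $\theta$. The same holds for the conditions of $\mathcal E'$ in earlier rounds. Suppose $\ell_t>19$. Given these data and $b_{a_t}$, the string $w_{a_t}$ is uniform on a ball of height $\ell_t-1$. By Lemma~\ref{lem:exposure}, the conditional probability that $a_t$ is hit is at most
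\[
2\cdot2^{-(\ell_t-1)/2}\eta_{\ell_t}^{-2}\le2^{2+(G-\ell_t)/4}.
\]
The last expression exceeds $1$ when $\ell_t\le19$. Hence $\Pr(\mathcal E')\le2^{(2+G/4)N-3k/16}$.

Finally, integrate \eqref{eq:density} over $\mathcal E$, averaging over $\theta$. The Cauchy--Schwarz inequality and Step~1 give
\[
\Pr(\mathcal E)\le2^{31N}\Bigl(\E_\theta\!\int\pi(T_+\Xi)\,d\Xi\Bigr)^{1/2}\Bigl(\E_\theta\!\int_{\mathcal E}\pi(T_-\Xi)\,d\Xi\Bigr)^{1/2}\le2^{31N}\Pr(\mathcal E')^{1/2},
\]
which is the stated bound.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:hidden} and Theorem~\ref{thm:lower}}
\begin{proof}[Proof of Proposition~\ref{prop:hidden}]
The intervals $[0,d_0)$ and $[a_t,d_t)$ are disjoint and contain only unsafe depths. If $d_N=k$ and at most $k/4$ depths are unsafe, then $\sum_t(a_t-d_{t-1})\ge3k/4$. By \eqref{eq:unsafe} and a union bound over the sequences in Lemma~\ref{lem:schedule},
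\[
\Pr(d_N=k)\le2^{-k/8}+\binom{k+2N}{2N}2^{(32+G/8)N-3k/32}\le2^{1-k/16},
\]
provided that $N\le c_0k$ for a small enough constant $c_0$.

If $d_N<k$, then \eqref{eq:invariant} gives a vector $e_{w_k}+f\perp X_{k,N}$ with $\|f\|_\infty\le\eta_1\le1/2$. For a strategy $x_t$, this yields $x_t(\theta)=-\langle f,\Phi_{k,b_k}x_t\rangle\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Proposition~\ref{prop:hidden} to the first $N=\min\{T,\lfloor c_0k\rfloor\}$ rounds. On the event of that proposition, Lemma~\ref{lem:matrix} gives, for all $H\in[T]$,
\[
\Reg_H^x+\Reg_H^y\ge\frac18\sum_{t=1}^H(1-x_t(\theta))\ge\frac1{16}\min\{H,\lfloor c_0k\rfloor\}.
\]
The social regret is always nonnegative, so both claims follow for $n\ge n_0$.

For $n<n_0$, let one uniformly random row of $A$ have all entries $1$, and set all other entries to $-1$. The first round contributes $2(1-1/m)\ge1$ to the expected social regret, and later contributions are nonnegative. This suffices after decreasing $c$.
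\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}
Put $\beta=\kappa^{1/4}$ and $\alpha=\beta^5$, so that $(\log m)/\alpha=(\log n)/\beta$. For bounded $\beta$, the theorem follows from the deterministic upper bound. We therefore assume that $\beta$ exceeds a sufficiently large constant. The symbol $\poly$ denotes a quantity bounded by a universal power of $\beta$.

The players take entropic proximal steps of sizes $\alpha$ and $\beta$, and they repeat each pair while computing the next. We show that one step needs only $O(\beta^2\log^3\beta)$ queries. The saving comes from using one Gaussian sketch for many iterations of an accelerated method. A sketch is reliable only at points chosen independently of it, and we obtain this independence by rounding.

\subsection{The proximal problem}
Fix a center $(x_c,y_c)$ with full support, and define $X(y)=x_c[\alpha Ay]$, $Y(x)=y_c[-\beta A^\top x]$, and
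\[
g(x)=\frac1\beta\log\sum_jy_c(j)e^{-\beta(A^\top x)(j)},\qquad f(x)=g(x)+\frac1\alpha\KL(x\|x_c).
\]
The gradient of $g$ at $x$ is $-AY(x)$, and its second derivative in direction $z$ is $\beta\Var_{Y(x)}(A^\top z)$. Its Bregman divergence is
\[
D_g(x',x)=\tfrac1\beta\KL(Y(x)\|Y(x'))\le\tfrac\beta2\|x'-x\|_1^2.
\]
The minimizer $x^*$ of $f$ on $\Delta_m$ has full support. With $y^*=Y(x^*)$, the error of a point $x$ is therefore
\begin{equation}\label{eq:error}
V(x):=f(x)-f(x^*)=\tfrac1\beta\KL(y^*\|Y(x))+\tfrac1\alpha\KL(x\|x^*).
\end{equation}
The residual $\res(x)=\frac1\alpha\KL(x\|X(Y(x)))$ can be computed with two queries, and
\begin{equation}\label{eq:res}
V(x)\le\res(x)\le4\alpha\beta V(x).
\end{equation}
To see this, replace $g$ in $f$ by its linearization at $x$. The resulting minorant has minimizer $x^+=X(Y(x))$ and minimum $f(x)-\res(x)$, which gives the first inequality. Convexity and Pinsker's inequality give $f(x+\tau(x^+-x))\le f(x)-(\tau-\alpha\beta\tau^2)\res(x)$. Taking $\tau=1/(2\alpha\beta)$ gives the second.

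\subsection{A subproblem solved with a sketch}
Fix $\hat x\in\Delta_m$ and $\hat y=Y(\hat x)$, and let $B=A(I-\hat y\one^\top)\operatorname{diag}(\sqrt{\hat y})$. Then $\|B^\top z\|_2^2=\Var_{\hat y}(A^\top z)\le\|z\|_1^2$. In particular, the rows of $B$ have norm at most $1$. A product with $B$ or $B^\top$ costs one query. Set
\[
K=10^4,\qquad\gamma=\frac1{K\beta^2},\qquad\lambda=8\beta\gamma^2,\qquad r=\alpha\lambda=\Theta(\beta^2),
\]
where $r\ge1$ because $\beta$ is large. For $v\in\R^n$, define
\[
q(x)=\frac\lambda2\|B^\top(x-\hat x)\|_2^2,\quad\psi(x)=\frac1\alpha\KL(x\|x_c)+q(x),\quad P(v)=\argmin_{x\in\Delta_m}\{\psi(x)-\langle x,Av\rangle\}.
\]

We use two published inequalities. The first is the weighted Pinsker inequality of \citet[Theorem~2.1]{BV05}: for distributions $x,x'$ and a vector $a$,
\begin{equation}\label{eq:bv}
|\langle a,x-x'\rangle|^2\le2\Bigl(1+\log\sum_ix'(i)e^{a(i)^2}\Bigr)\KL(x\|x').
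\end{equation}
The second is due to \citet[Theorem~1.4]{LMPV17}. Let $S\in\R^{p\times n}$ have independent $N(0,1/p)$ entries, let $\mathcal U\subset\R^n$ be bounded, and let $\xi\sim N(0,I_n)$. For $u\ge0$, with probability at least $1-e^{-u^2}$,
\begin{equation}\label{eq:deviation}
\sup_{z\in\mathcal U}\bigl|\|Sz\|_2-\|z\|_2\bigr|\le\frac C{\sqrt p}\Bigl(\E\sup_{z\in\mathcal U}\langle\xi,z\rangle+u\sup_{z\in\mathcal U}\|z\|_2\Bigr).
\end{equation}
We take $p=\lceil C'r\rceil$ for a large constant $C'$. Computing the sketch $BS^\top$ costs $p$ queries.

\begin{lemma}\label{lem:sketch}
Given $BS^\top$, a vector $v$, and an integer $J\ge1$, a deterministic procedure with $O(J)$ queries returns a point $x'\in\Delta_m$ with the following property. For each fixed $v$, with probability at least $1-e^{-r}$ over $S$,
\[
\|x'-P(v)\|_1\le2^{1-J}r^{3/2}\|P(v)-\hat x\|_1.
\]
\end{lemma}
\begin{proof}
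Write $x^\sharp=P(v)$, $z(x)=B^\top(x-x^\sharp)$, and $\nu(x)^2=\|z(x)\|_2^2+\KL(x\|x^\sharp)/r$. The set $\mathcal T=\{z(x)/\nu(x):x\in\Delta_m,\ x\ne x^\sharp\}$ lies in the unit ball. For $a=B\xi/2$, we have $\E e^{a(i)^2}\le\sqrt2$. Thus \eqref{eq:bv} and Jensen's inequality give $\E\sup_{z\in\mathcal T}|\langle\xi,z\rangle|\le4\sqrt r$. Apply \eqref{eq:deviation} to $(\mathcal T+\mathcal T)\cup(\mathcal T-\mathcal T)$ with $u=\sqrt r$. By polarization, with probability at least $1-e^{-r}$,
\begin{equation}\label{eq:sketch}
|\langle z(x),(S^\top S-I)z(x')\rangle|\le\tfrac13\nu(x)\nu(x')\qquad\text{for all }x,x'\in\Delta_m.
\end{equation}

Start from $x^0=x_c[\alpha Av]$ and iterate
\[
x^{j+1}=\argmin_{x\in\Delta_m}\Bigl\{\frac1\alpha\KL(x\|x_c)+\langle x,\lambda BB^\top(x^j-\hat x)-Av\rangle+\frac\lambda2\|SB^\top(x-x^j)\|_2^2\Bigr\}.
\]
Each iteration costs two queries. Put $z_j=z(x^j)$ and $\nu_j=\nu(x^j)$. Subtract the optimality conditions of $x^{j+1}$ and $x^\sharp$, and take the inner product with $x^{j+1}-x^\sharp$. This gives
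\[
\frac{\KL(x^{j+1}\|x^\sharp)+\KL(x^\sharp\|x^{j+1})}r+\|z_{j+1}\|_2^2=\langle z_{j+1},(S^\top S-I)(z_j-z_{j+1})\rangle.
\]
By \eqref{eq:sketch}, $\nu_{j+1}^2\le\frac13\nu_{j+1}(\nu_j+\nu_{j+1})$, so $\nu_{j+1}\le\nu_j/2$. Since $x^\sharp=x^0[-rBB^\top(x^\sharp-\hat x)]$, inequality \eqref{eq:tilt} gives $\nu_0\le\sqrt2\,r\|x^\sharp-\hat x\|_1$. Return $x^J$, and use $\|x^J-x^\sharp\|_1\le\sqrt{2r}\,\nu_J$.
\end{proof}

\subsection{Halving the error}
\begin{lemma}\label{lem:halving}
Given $\hat x$ with $V(\hat x)\le2\alpha$, one can use $O(\beta^2\log^2\beta)$ queries to find $x$ such that $V(x)\le V(\hat x)/2$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
Write $\hat V=V(\hat x)$ and $h=\alpha^{-3}\sqrt{\res(\hat x)}$. If $h=0$, return $\hat x$. Otherwise, \eqref{eq:res} gives
\begin{equation}\label{eq:h}
\alpha^{-3}\hat V^{1/2}\le h\le2\alpha^{-5/2}(\beta\hat V)^{1/2},\qquad2\alpha\gamma h\le1.
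\end{equation}

\emph{Step 1: the added term $q$ is small at $x^*$.}
We have $y^*=\hat y[a]$ for $a=-\beta A^\top(x^*-\hat x)$. If $0\le\tau\le1/(4\beta)$, then $\hat y[\tau a]\ge\hat y/e$ coordinatewise. Hence
\[
\beta\hat V\ge\KL(y^*\|\hat y)=\int_0^1\tau\Var_{\hat y[\tau a]}(a)\,d\tau\ge\frac{\|B^\top(x^*-\hat x)\|_2^2}{32e},
\]
which implies $q(x^*)\le\hat V/K$.

\emph{Step 2: an ideal iteration.}
Let $U_t(j)$ be independent and uniform on $[0,1)$. Start from $\bar x_0=\hat x$ and $v_0=\hat y$. With $x_t=P(v_t)$, define
\begin{align*}
u_t&=(1-\gamma)\bar x_t+\gamma x_t,&\tilde y_t&=\hat y+h\bigl\lfloor(Y(u_t)-\hat y)/h+U_t\bigr\rfloor,\\
v_{t+1}&=(1-\gamma)v_t+\gamma\tilde y_t,&\bar x_{t+1}&=(1-\gamma)\bar x_t+\gamma x_{t+1},
\end{align*}
where the floor is taken coordinatewise. Given the past, $\zeta_t=\tilde y_t-Y(u_t)$ has independent centered coordinates bounded by $h$. Their variances sum to at most $h\|Y(u_t)-\hat y\|_1$.

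Let $L_u$ denote the linearization of $g$ at $u$. Define $\phi_0=L_{\hat x}+\psi$ and
\[
\phi_{t+1}(x)=(1-\gamma)\phi_t(x)+\gamma\bigl(L_{u_t}(x)+\psi(x)-\langle x,A\zeta_t\rangle\bigr).
\]
Up to an additive constant, $\phi_t(x)$ equals $\psi(x)-\langle x,Av_t\rangle$. Thus $\phi_t(x)=\phi_t(x_t)+D_\psi(x,x_t)$. By convexity of $g$, we also have $\E\phi_t(x^*)\le f(x^*)+q(x^*)$. Put
\[
G_t=f(\bar x_t)+q(\bar x_t)-\phi_t(x_t),\qquad\Gamma_t=\E G_t+q(x^*).
\]
Then $G_0\le\res(\hat x)$, so $\Gamma_0\le\poly\cdot\hat V$. Moreover,
\begin{equation}\label{eq:control}
\E\Bigl[V(\bar x_t)+\frac1{2\alpha}\|x_t-x^*\|_1^2\Bigr]\le\Gamma_t.
\end{equation}
Expanding $g(\bar x_{t+1})$ at $u_t$ and using $L_{u_t}(\bar x_t)\le g(\bar x_t)$, convexity of $\psi$, and $1-\gamma\ge1/2$, we obtain
\begin{equation}\label{eq:step}
G_{t+1}\le(1-\gamma)G_t+D_g(\bar x_{t+1},u_t)-\tfrac12D_\psi(x_{t+1},x_t)+\gamma\langle x_{t+1},A\zeta_t\rangle.
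\end{equation}

We offset $D_g$ with the quadratic part of $D_\psi$. The segment from $u_t$ to $\bar x_{t+1}$ lies within $\ell_1$-distance $2\gamma$ of $\bar x_t$. On this segment, coordinatewise,
\[
Y(\cdot)\le2Y(\bar x_t)\le4\hat y+4\bigl(\sqrt{Y(\bar x_t)}-\sqrt{\hat y}\bigr)^2.
\]
Comparing both distributions with $y^*$ in \eqref{eq:error} gives $\|\sqrt{Y(\bar x_t)}-\sqrt{\hat y}\|_2^2\le2\beta(V(\bar x_t)+\hat V)$. Now $\bar x_{t+1}-u_t=\gamma(x_{t+1}-x_t)$, and each coordinate of $A^\top(x_{t+1}-x_t)$ is within $4$ of its mean under $\hat y$. The formula for the second derivative of $g$ therefore yields
\begin{equation}\label{eq:smooth}
D_g(\bar x_{t+1},u_t)\le\frac\lambda4\|B^\top(x_{t+1}-x_t)\|_2^2+\frac{64\gamma}K\bigl(V(\bar x_t)+\hat V\bigr).
\end{equation}

We offset the rounding error with the entropy part of $D_\psi$. Use \eqref{eq:dv}, Jensen's inequality, and $e^z\le1+z+z^2$ for $|z|\le1$ to get
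\[
\E\Bigl[\gamma\langle x_{t+1},A\zeta_t\rangle-\frac{\KL(x_{t+1}\|x_t)}{2\alpha}\Bigr]\le2\alpha\gamma^2h\,\E\|Y(u_t)-\hat y\|_1\le\frac\gamma K(\Gamma_t+\hat V).
\]
The last step uses \eqref{eq:h} and $\E\|Y(u_t)-\hat y\|_1\le\beta\sqrt{2\alpha}\,(\Gamma_t^{1/2}+\hat V^{1/2})$, which follows from \eqref{eq:tilt}, \eqref{eq:error}, and \eqref{eq:control}.

Substituting this bound and \eqref{eq:smooth} into \eqref{eq:step}, and using Step~1, gives
\[
\Gamma_{t+1}\le(1-\gamma/2)\Gamma_t+66\gamma\hat V/K.
\]
Hence $\Gamma_M\le\hat V/32$ for a fixed $M=O(\beta^2\log\beta)$, and $V(\bar x_M)\le\hat V/4$ except with probability $1/8$. In addition, $\Gamma_t\le\poly\cdot\hat V$ for every $t$, so $\E\|x_t-\hat x\|_1\le\poly\cdot h$.

\emph{Step 3: implementation with one sketch.}
Draw $S$ independently of the $U_t$. The actual algorithm runs the iteration of Step~2, using Lemma~\ref{lem:sketch} in place of $P$.

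For the analysis, let $x_t'$ be the output of that lemma on the \emph{ideal} vector $v_t$. The ideal iteration is independent of $S$. So the conclusion of the lemma holds for all $t\le M$, except with probability $(M+1)e^{-r}\le1/8$. By Markov's inequality, $\max_{t\le M}\|x_t-\hat x\|_1\le\poly\cdot h$, except with probability $1/8$. Outside these two events, a suitable $J=O(\log\beta)$ ensures that
\[
\|x_t'-x_t\|_1\le\epsilon:=\frac h{8\beta M}\qquad\text{for all }t\le M.
\]
The corresponding averages $\bar x_t'$ and $u_t'$ are then within $\epsilon$ of $\bar x_t$ and $u_t$.

The shift $U_t$ is independent of $(u_t,u_t')$. Given these two points, $Y(u_t)$ and $Y(u_t')$ round differently with probability at most $\|Y(u_t)-Y(u_t')\|_1/h\le\beta\|u_t-u_t'\|_1/h$. Thus the probability that some $t<M$ has both $\|u_t-u_t'\|_1\le\epsilon$ and different roundings is at most $1/8$. If all roundings agree, induction shows that the actual algorithm computes exactly the $v_t$ and $x_t'$.

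With probability at least $1/2$, its final average $\bar x'$ therefore satisfies $\|\bar x'-\bar x_M\|_1\le\epsilon$, and $V(\bar x_M)\le\hat V/4$. Return the minimizer of
\[
L_{\bar x'}(x)+\tfrac\beta2\|x-\bar x'\|_1^2+\tfrac1\alpha\KL(x\|x_c).
\]
This function is at least $f$, and its value at $\bar x_M$ is at most $f(\bar x_M)+\beta\epsilon^2/2$. The output has error at most $\hat V/4+\beta\epsilon^2/2\le\hat V/2$. The number of queries is $p+O(MJ)=O(\beta^2\log^2\beta)$.
\end{proof}

\subsection{The learning dynamic}
\begin{lemma}\label{lem:prox}
For every center, $W=O(\beta^2\log^3\beta)$ queries suffice to compute a random $x$, together with $y=Y(x)$ and $X(y)$, such that $\E\,\res(x)\le\frac1{2\beta}\E\,\KL(y\|y_c)$.
\end{lemma}
\begin{proof}
Start from $x^0=X(y_c)$. By \eqref{eq:tilt}, $\res(x^0)\le\frac\alpha2\|Y(x^0)-y_c\|_1^2\le2\alpha$. For any $x$ and $y=Y(x)$, the same inequality gives
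\[
\|Y(x^0)-y_c\|_1\le(1+\alpha\beta)\|y-y_c\|_1+\beta\|x-X(y)\|_1.
\]
By Pinsker's inequality, there is thus a constant $C$ such that
\[
\res(x^0)\le\beta^C\bigl(\res(x)+\KL(y\|y_c)/\beta\bigr).
\]
Apply Lemma~\ref{lem:halving} repeatedly with fresh randomness, each time keeping the point with the smaller value of $f$. Each application multiplies $\E V$ by at most $3/4$. By \eqref{eq:res}, after $O(\log\beta)$ applications we have $\E\,\res(x)\le\frac13\beta^{-C}\res(x^0)$. Combining the last two inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Begin with the uniform center. At stage $j$, compute $(x_j,y_j)$ by Lemma~\ref{lem:prox}, and move the center to $(X(y_j),y_j)$. Fix a number of stages. Let $\Sigma$ be the sum of their residuals, and let $\Sigma'=\frac1\beta\sum_j\KL(y_j\|y_{j-1})$, where $y_0$ is uniform. Summing \eqref{eq:three} shows that the sequence $(x_j,y_j)$ has regrets
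\[
\Reg^x\le R+\Sigma,\qquad\Reg^y\le R-\Sigma',\qquad\text{where }R=\frac{\log m}\alpha=\frac{\log n}\beta.
\]
The social regret is nonnegative, so $\Sigma'\le2R+\Sigma$. Lemma~\ref{lem:prox} gives $\E\Sigma\le\E\Sigma'/2$. Hence $\E\Sigma\le2R$, and the expected maximum regret is at most $3R$.

The scheme plays each pair for $W$ steps and uses the free queries of these steps to compute the next pair. The expected maximum regret of these steps is at most $3RW=O(\beta\log^3\beta\cdot\log n)$. This also holds if the last pair is played fewer than $W$ times, since the regret against a fixed action is affine in the number of repetitions.

It remains to fill the first $W$ steps, during which the first pair is computed. Start with the uniform $y$, and use the Hedge update $y_{t+1}=y_t[-\eta A^\top x_t]$ with $\eta=\sqrt{(\log n)/W}$. For $t\ge2$, let $x_t$ be a best response to $y_{t-1}$. By \eqref{eq:tilt} and \eqref{eq:three}, the regrets on any prefix of these steps satisfy $\Reg^x\le2+2\eta W$ and $\Reg^y\le(\log n)/\eta+\eta W/2$. Both are $O(\sqrt{W\log n})$, which is within the claimed bound. Regret is subadditive over consecutive intervals, and Lemma~\ref{lem:free} completes the proof.
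\end{proof}

\section{Proof of Theorem~\ref{thm:det}}\label{sec:det}
The $y$-player runs optimistic Hedge and queries a column exactly once the regret against it reaches a threshold. From then on, the players can prevent that regret from growing. A threshold of order $\sqrt{k\log(en/k)}$ is reached by fewer than $k$ columns, so these queries are affordable.

\begin{lemma}\label{lem:freeze}
For every integer $k\in[n]$, a deterministic query algorithm generates pairs $(x_t,y_t)$ with the following property. If $H\le k$ or $k\ge\log m$, the first $H$ pairs require at most $2H+k$ queries, and both of their regrets are $O(\sqrt{k\log(en/k)})$.
\end{lemma}
\begin{proof}
Set $\Lambda=2\log(en/k)$, $\eta=\frac12\sqrt{\Lambda/k}$, and $R=\Lambda/\eta+2$. Let $\mu=R/k$ if $k\ge\log m$, and let $\mu=0$ otherwise. Initially $x_0$ is uniform, and every column $j$ is \emph{active} with score $r_0(j)=0$. Write $\ell_t=A^\top x_t$.

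At step $t$, let $p_t$ be the distribution on the active columns proportional to $e^{\eta r_{t-1}(j)}$. Put $q_t=p_t[-\eta\ell_{t-1}]$, and query $Aq_t$. Choose a saddle point $(x_t,y_t)$ of
\[
\langle x,Ay\rangle-\mu\KL(x\|x_{t-1}),\qquad x\in\Delta_m,\quad y\in\operatorname{conv}\bigl(\{q_t\}\cup\{e_j:j\text{ inactive}\}\bigr),
\]
omitting the divergence if $\mu=0$. Query $\ell_t$, and add $\langle q_t,\ell_t\rangle-\ell_t(j)$ to the score of each active column $j$. A column whose score reaches $\Lambda/\eta$ becomes inactive and is queried in full. The saddle problem thus involves only known columns and $Aq_t$.

The choice of $y_t$ gives $\langle y_t,\ell_t\rangle\le\langle q_t,\ell_t\rangle$, and $\langle y_t,\ell_t\rangle\le\ell_t(j)$ for inactive $j$. So the regret against each column is at most its score, and $\Reg_H^y\le R$. If $\mu=0$, then $x_t$ is a best response and $\Reg^x_H\le0$. If $\mu>0$, then \eqref{eq:three} gives
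\[
\Reg_H^x\le\mu\Bigl(\log m-\sum_{t\le H}\KL(x_t\|x_{t-1})\Bigr)\le R.
\]
In the latter case, nonnegativity of the social regret bounds the sum of divergences by $2k$. In both cases we obtain $\sum_{t\le H}\|x_t-x_{t-1}\|_1^2\le4k$, using $H\le k$ when $\mu=0$.

It remains to count the inactive columns. With $a=\ell_t-\ell_{t-1}$, Hoeffding's lemma gives
\[
\sum_jp_t(j)e^{\eta(\langle q_t,\ell_t\rangle-\ell_t(j))}=e^{-\KL(q_t\|p_t)}\sum_jq_t(j)e^{\eta(\langle q_t,a\rangle-a(j))}\le e^{\eta^2\|x_t-x_{t-1}\|_1^2/2}.
\]
Inactive scores do not change, so $\sum_je^{\eta r_H(j)}\le ne^{2\eta^2k}=ne^{\Lambda/2}$. At most $ne^{-\Lambda/2}=k/e$ columns are therefore inactive. This proves the query bound. It also shows inductively that an active column always exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The upper bound $2T$ is trivial. For the other upper bound, we describe a scheme. It begins with three arbitrary steps, followed by blocks $i=0,\dots,\lfloor\log_2k\rfloor$. Block $i$ plays each of the first $2^i$ pairs of Lemma~\ref{lem:freeze} with parameter $2^i$ six times. The $3\cdot2^i$ queries needed for it are made during the preceding block, or during the initial steps when $i=0$. At any time up to the end of these blocks, both regrets are
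\[
O\Bigl(\sum_{2^i\le k}\sqrt{2^i\log(en/2^i)}\Bigr)=O\bigl(\sqrt{k\log(en/k)}\bigr).
\]

The last block has more than $3k$ steps, so we are done if $k=T$. If $k=n$, use its free queries to read all columns, and play a Nash equilibrium afterwards. If $k=\lceil\log m\rceil$, use its free queries to start Lemma~\ref{lem:freeze} with parameter $k$, and then play each generated pair twice. Before the $H$-th pair is due, $3k+2(H-1)\ge2H+k$ queries have been available, as required. Lemma~\ref{lem:free} now gives the upper bound.

For the lower bound, we use \citet[Theorem~2]{T26}: if a positive integer $k'$ satisfies $k'\le T$, $m\ge k'2^{k'}+1$, and $n\ge16k'$, then
\[
\Rdet\ge\tfrac1{24}\min\bigl\{k',\sqrt{k'\log(n/k')}\bigr\}.
\]
If $k\ge16$, take $k'=\lfloor k/16\rfloor$. If $k<16$, use Theorem~\ref{thm:lower}. In either case, $\Rdet=\Omega(\min\{k,\sqrt{k\log(en/k)}\})$. This is the claim when $k=T$. Otherwise $k\ge\log n$, so $\log(en/k)\le2k$, and the claim follows again.
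\end{proof}

\section{Discussion}
\paragraph{Query complexity of approximate Nash equilibria.}
Proposition~\ref{prop:hidden} allows arbitrary real queries. It therefore extends the logarithmic query lower bound of \citet[Corollary~4]{T26} to randomized algorithms, at a smaller constant accuracy.

\begin{corollary}
Let $m\ge n$, with $n$ sufficiently large. Suppose that a randomized algorithm makes at most $N$ queries and, for every $A\in[-1,1]^{m\times n}$, outputs a pair with duality gap less than $1/16$ with probability at least $1/2$. Then $N=\Omega(\log n)$.
\end{corollary}
\begin{proof}
Treat the output $(x,y)$ as one more query to the game of Section~\ref{sec:construction}. By Lemma~\ref{lem:matrix}, success requires $x(\theta)>1/2$. Proposition~\ref{prop:hidden} then forces $N+1>c_0\lfloor\log_2n\rfloor$.
\end{proof}

When $m\le n^{O(1)}$, this matches the $O(\log n)$ queries that optimistic Hedge uses at constant accuracy.

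\paragraph{Open problems.}
We have not determined the order of $\Rrand$ when $\kappa$ is unbounded. For $T\ge\log n$, our results place it between $\Omega(\log n)$ and the smaller of $\Rdet$ and $O(\kappa^{1/4}\log^3(2\kappa)\log n)$. In addition, the dynamics of Theorems~\ref{thm:upper} and~\ref{thm:det} use the shared history and the exact feedback that the model permits. We do not know whether their rates can be attained when each player sees only its own feedback.

\end{document}
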